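\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\q}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Linear algebraic groups as rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of linear algebraic groups in characteristic zero, with cohomology isomorphisms inverted, embeds fully faithfully in the homotopy category of pointed rational homotopy types, and we determine the image. The same holds with local coefficients. We deduce a classification up to quasi-isomorphism of the Chevalley--Eilenberg algebras of all finite dimensional Lie algebras that are not perfect. As an application, Halperin's toral rank conjecture is shown to be equivalent to an inequality for solvable Lie algebras.
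\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. The standard complex $C^\bullet(L)$ of a finite dimensional Lie algebra $L$ is a commutative differential graded algebra (cdga), so it defines a homotopy type in the sense of Sullivan \cite{Su}. Let $L_{\rm nil}$ be the largest nilpotent quotient of $L$. Larsen and Lunts \cite{LL} showed that $\mathrm{Ext}^\bullet_{U(L)}(k,k)$ can be computed among nilpotent modules exactly when $C^\bullet(L_{\rm nil})\to C^\bullet(L)$ is a quasi-isomorphism, that is, when this homotopy type is aspherical. They also gave examples in which it is not. This leads to the following problem.

\medskip

\noindent{\bf Question.} Which homotopy types, and which maps between them, come from finite dimensional Lie theory?

\medskip

The answer is simplest for algebraic groups. Fix a reductive group $R$, possibly disconnected. It provides the local coefficients, and the reader may take $R=1$ at first.

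Let $\cG_R$ be the category of linear algebraic groups $G$ equipped with a surjection $G\to R$, and of homomorphisms over $R$. The kernel of $G\to R$ is always denoted by $K$. A morphism is a \emph{weak equivalence} if it induces an isomorphism on $H^\bullet(K,k)$, or equivalently on $H^\bullet(G,E)$ for all representations $E$ of $R$. Let $\overline\cG_R$ be the category obtained by inverting the weak equivalences.

An \emph{augmented $R$-cdga} is a non-negatively graded cdga $A$ with a rational action of $R$ and a cdga map $\epsilon:A\to k$, which need not be equivariant. Let $\cH_R$ be the category of these, with quasi-isomorphisms inverted. Its objects with $H^0=k$ are the usual models of pointed schematic homotopy types \cite{To,KPT,Pr}. Each $G\in\cG_R$ has a cochain algebra $C(G)\in\cH_R$ with cohomology $H^\bullet(K,k)$; see Section \ref{cochains}.

Call a dg Lie algebra $\h=\bigoplus_{i\ge0}\h_i$, with differential $\partial$ of degree $-1$, \emph{finite} if
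\begin{itemize}
\item $\h_0$ is finite dimensional and acts nilpotently on every $\h_i$, $i\geq 0$;
\item the graded Lie algebra $\h_{>0}$ is free on finitely many generators.
\end{itemize}
One may think of $\h$ as a nilmanifold with finitely many twisted cells attached.

\begin{thm}\label{thm A}
The functor $C:\overline\cG_R\to\cH_R^{\rm op}$ is fully faithful. Its essential image consists of the algebras $C^\bullet(\h)$, where $\h$ is a finite dg Lie algebra with an action of $R$.
\end{thm}

For example, take $k=\mathbb Q$ and $R=1$. Then the groups with no nonzero homomorphism to $\mathbb G_a$ form a subcategory of $\overline\cG_1$ equivalent to the rational homotopy category of simply connected finite complexes. The zigzags in Theorem \ref{thm A} can be taken short.

\begin{cor}\label{roof}
Every morphism $C(G')\to C(G)$ in $\cH_R$ is induced by a diagram $G\to M\leftarrow G'$ in $\cG_R$ whose second arrow is a weak equivalence. In particular, $C(G)\cong C(G')$ if and only if $G$ and $G'$ have weak equivalences to a common linear algebraic group.
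\end{cor}

For Lie algebras we obtain the following classification.

\begin{thm}\label{thm B}
Let $A$ be a cdga with $H^1(A)\ne0$. The following are equivalent:
\begin{enumerate}
\item $A$ is quasi-isomorphic to $C^\bullet(L)$ for a finite dimensional Lie algebra $L$;
\item the same holds with $L$ solvable;
\item $A$ is quasi-isomorphic to $C^\bullet(\h)$ for a finite dg Lie algebra $\h$.
\end{enumerate}
\end{thm}

Condition (3) is stronger than the evident necessary conditions of nilpotence, finite dimensional cohomology and zero Euler characteristic (Proposition \ref{non-example}). It is also necessary when $H^1(A)=0$, but we do not classify the homotopy types of perfect Lie algebras.

Theorem \ref{thm A} is an analogue for finite dimensional algebraic groups of the theorem of Kan and Thurston \cite{KT} on discrete groups. The closest earlier work starts from a solvable group and expresses its cochain algebra through invariants in that of a nilpotent one \cite{Ho,Ba,Ka,CT}. We go the other way, from a homotopy type to a group. The construction uses closed Lie algebra valued forms, as in \cite{Su,Hi}, and lets the affine group act on them. The invariant theory that enters is of the kind familiar from Gelfand--Fuks cohomology \cite{Fu} and from \cite{FH}.

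The final section contains an application to the toral rank conjecture.

All algebraic groups are linear and defined over $k$, and their representations and cohomology are rational. We write $\Omega(Z)$ for the algebraic de Rham algebra of a variety $Z$.

\section{The cochain algebra of a group}\label{cochains}

Let $G\in\cG_R$. A \emph{$G$-space} is a variety $Z$ isomorphic to an affine space, with an action of $G$ and a base point, not necessarily fixed. Evaluation at the base point makes $\Omega(Z)^K$ an augmented $R$-cdga. We call $Z$ \emph{proper} if it has an equivariant map to $G/S$ for some reductive subgroup $S$. We call it \emph{affine} if it is a vector space, based at $0$, on which $G$ acts by affine transformations.

An augmentation of an $R$-cdga $A$ is the same as an equivariant cdga map $A\to\cO(R)$. We call $A$ \emph{fibrant} if this map is onto.

\begin{lemma}\label{spaces}
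(a) If $Z$ is a proper $G$-space and $Z'$ is any $G$-space, then $\Omega(Z)^K\to\Omega(Z\times Z')^K$ is a quasi-isomorphism.

(b) There is a proper affine $G$-space $V$ for which $\Omega(V)^K$ is fibrant.
\end{lemma}

\begin{proof}
(a) Each $\Omega^p(Z)$ is the module of sections of an equivariant quasi-coherent sheaf on $G/S$, so it is induced from $S$. Hence the functor
$$E\mapsto(\Omega^p(Z)\otimes E)^K=(\Omega^p(Z)\otimes E\otimes\cO(R))^G$$
is exact. Apply it to the resolution $k\to\Omega(Z')$.

(b) Choose a Levi decomposition $G=U\rtimes S$ \cite{Mo} and a faithful representation $E$. Let $J\subset\operatorname{End}E$ be the non-unital associative algebra generated by $\fu=\operatorname{Lie}U$. It is nilpotent, and $G$ acts affinely on $1+J$ by $(us)\cdot x=usxs^{-1}$. Choose $S$-stable complements $\fm_i$ to $(\fu\cap J^i)+J^{i+1}$ in $J^i$. The map
$$\fu\times\textstyle\bigoplus_i\fm_i\to1+J,\qquad(x,y)\mapsto e^x(1+y),$$
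is unitriangular for the filtration by powers of $J$, so it is an isomorphism of varieties. Thus $e^x(1+y)\mapsto e^x$ is an equivariant map from $1+J$ to $U=G/S$.

Next choose a representation $E'$ of $R$ and $e\in E'$ whose orbit map is a closed embedding of $R$. Take $V=(1+J)\times E'$, with origin $(1,e)$.
\end{proof}

For every $G$ fix a Levi subgroup $S$, let $P=G/S$, and put
\begin{equation}\label{CG}
C(G)=\Omega(P)^K=C^\bullet(\fu)^{S\cap K}.
\end{equation}
Its cohomology is $H^\bullet(K,k)$, since $\Omega(P)$ is an injective resolution of the $K$-module $k$ \cite{Ho}. Every $G$-space $Z$ gives a morphism in $\cH_R$,
$$\kappa_Z:\Omega(Z)^K\to\Omega(Z\times P)^K\stackrel{\sim}{\longleftarrow}C(G),$$
which is an isomorphism if $Z$ is proper. Restriction to the diagonal shows that $\kappa_P$ is the identity.

Let $\phi:G\to G'$ be a morphism in $\cG_R$. Regard $P'$ as a $G$-space, and let $C(\phi)$ be the inclusion $\Omega(P')^{K'}\subset\Omega(P')^K$ followed by $\kappa_{P'}$. If $f:Z\to Z'$ is a pointed $\phi$-equivariant map from a $G$-space to a $G'$-space, then
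\begin{equation}\label{natural}
\kappa_Z\circ f^*=C(\phi)\circ\kappa_{Z'},
\end{equation}
as one sees by pulling all forms back to $Z\times P\times P'$. In particular $C$ is a functor. On cohomology $C(\phi)$ is restriction, so $C$ is defined on $\overline\cG_R$.

\section{When does a cdga have a finite Lie model}

Let $\h$ be a finite dg Lie algebra with an action of $R$. Choose $n_0\ge1$ so that $\h_{>0}$ is generated in degrees $\le n_0$. The algebra $C^\bullet(\h)$ is freely generated by the spaces $\h_i^*$, placed in degree $i+1$. We give $\h_i^*$ \emph{level} $i$. The part of the differential dual to the bracket preserves the level, and the part dual to $\partial$ raises it by one. Let $F^j$ be the dg ideal of elements of level $\ge j$.

\begin{lemma}\label{truncation}
The ideal $F^{n+1}$ is acyclic for $n\ge n_0$.
\end{lemma}

\begin{proof}
Forget $\partial$, and let $C_j$ be the part of level $j$ of $C^\bullet(\h_{>0})$. Then $F^j/F^{j+1}=C^\bullet(\h_0,C_j)$. Since $\h_{>0}$ is free, for $j>0$ the cohomology of $C_j$ is dual to the space of generators of degree $j$. Hence $F^j/F^{j+1}$ is acyclic for $j>n_0$. The filtration is finite in each degree.
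\end{proof}

For a bounded cdga $A$, give $A^p\otimes\h_i$ degree $p-i$. Then $A\otimes\h$ is a dg Lie algebra with differential $D=d+\partial$. Maps of cdgas $C^\bullet(\h)\to A$ are the same as \emph{Maurer--Cartan elements}, that is, elements $\alpha$ of degree one with $D\alpha+\frac12[\alpha,\alpha]=0$. We use the same letter for both. The nilpotent group $\exp(A\otimes\h)^0$ acts on them by
$$\gamma\cdot\alpha=\gamma\alpha\gamma^{-1}-(D\gamma)\gamma^{-1},$$
and $e^x$ fixes $0$ if and only if $Dx=0$. If $A$ is augmented, we put $\Gamma(A)=\exp(\ker\epsilon\otimes\h)^0$. We recall a standard fact.

\begin{lemma}\label{gauge}
Let $A$ be a bounded augmented $R$-cdga. Two $R$-invariant Maurer--Cartan elements that differ by an $R$-invariant element of $\Gamma(A)$ define the same morphism $C^\bullet(\h)\to A$ in $\cH_R$. If $A$ is fibrant, this identifies $\Hom_{\cH_R}(C^\bullet(\h),A)$ with the set of such equivalence classes.
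\end{lemma}

\begin{proof}
We use the model structure on $R$-cdgas over $\cO(R)$ whose fibrations are the surjections \cite{KPT,Pr}. The quotients $\h/(\h_{>m}+\partial\h_{m+1})$ are nilpotent. So $C^\bullet(\h)$ is an equivariant Sullivan algebra, and is cofibrant.

Let $J$ be the kernel of $A\to\cO(R)$. Then $A+J[t,dt]\subset A[t,dt]$ is a path object for $A$, and a right homotopy is a Maurer--Cartan element of $(J\otimes\h)^R[t,dt]$. Since $A$ is bounded, we may replace $\h$ here by one of the above nilpotent quotients. For a nilpotent dg Lie algebra, such homotopies define the same relation as the gauge action \cite{Hi}. Finally, the invariant elements of $\ker\epsilon\otimes\h$ are exactly those of $J\otimes\h$.
\end{proof}

We now give a criterion for the existence of $\h$. Let $A$ be a finite dimensional cdga with $A^0=k$. Suppose that a nilpotent Lie algebra $\fc$ operates on $A$ in the sense of H.~Cartan \cite{Ca}. This means that there are anticommuting derivations $\iota_c$ of degree $-1$, linear in $c\in\fc$, such that the operators $\cL_c=[d,\iota_c]$ satisfy $[\cL_c,\iota_{c'}]=\iota_{[c,c']}$. We call $A$ \emph{principal} if all $\cL_c$ are nilpotent and $\iota$ identifies $A^1$ with $\fc^*$. If $R$ acts, we require it to preserve this structure.

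\begin{prop}\label{principal}
If $A$ is principal, there is an equivariant quasi-isomorphism $C^\bullet(\h)\to A$ with $\h$ finite and $\h_0=\fc$.
\end{prop}

\begin{proof}
This is a relative form of Quillen's construction \cite{Qu}. Let $B=\bigcap_c\ker\iota_c$. Then $A=\bigwedge\fc^*\otimes B$ as a graded algebra, with $B^0=k$ and $B^1=0$. The operators $\cL_c$ preserve $B$, and so
\begin{equation}\label{dB}
dB^q\subset B^{q+1}+\fc^*\otimes B^q.
\end{equation}
Let $W_j$ be the $\fc$-module dual to $B^{j+1}$, for $j\ge1$. Let $\mathbb L(W)$ be the free graded Lie algebra on $W$, and put $\h=\fc\ltimes\mathbb L(W)$.

Let $\vartheta\in A^1\otimes\fc$ and $\beta\in\bigoplus_jB^{j+1}\otimes W_j$ be the canonical elements, and let $\alpha=\vartheta+\beta$. Then
$$\iota_c\alpha=c,\qquad\cL_c\alpha=-[c,\alpha].$$
Hence $\omega=d\alpha+\frac12[\alpha,\alpha]$ satisfies $\iota_c\omega=0$ and $\cL_c\omega=-[c,\omega]$. That is, $\omega$ is a $\fc$-invariant element of $\bigoplus_{j\ge1}B^{j+1}\otimes\h_{j-1}$. The equation $\partial\beta=-\omega$ therefore defines a $\fc$-equivariant map $\partial:W\to\h$ of degree $-1$. It extends to a derivation of $\h$ vanishing on $\fc$. Now $D\alpha=-\frac12[\alpha,\alpha]$, so
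$$\partial^2\alpha=D^2\alpha=\tfrac12[[\alpha,\alpha],\alpha]=0.$$
Thus $\partial^2=0$, the dg Lie algebra $\h$ is finite, and $\alpha$ is an equivariant map $C^\bullet(\h)\to A$.

Filter $A$ by $F^0A=A$ and $F^jA=\bigwedge\fc^*\otimes B^{\ge j+1}$ for $j\ge1$. These are subcomplexes by \eqref{dB}, and $\alpha$ preserves the filtrations. On $F^0/F^1$ it is the identity of $C^\bullet(\fc)$. For $j\ge1$, in the notation of the proof of Lemma \ref{truncation}, it is the map $C^\bullet(\fc,C_j)\to C^\bullet(\fc,B^{j+1})$ induced by the quasi-isomorphism $C_j\to W_j^*$. So $\alpha$ is a quasi-isomorphism.
\end{proof}

\begin{cor}\label{necessity}
For $G\in\cG_R$, the algebra $C(G)$ is isomorphic in $\cH_R$ to $C^\bullet(\h)$ with $\h$ finite. The same holds, with $R=1$, for $C^\bullet(L)$ if $L$ is a finite dimensional Lie algebra.
\end{cor}

\begin{proof}
The algebra \eqref{CG} is principal for $\fc=\fu^{S\cap K}$.

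For $L$, choose a Cartan subalgebra $\fc$, and let $A\subset C^\bullet(L)$ be the Fitting null component for the action of $\fc$. It is a dg subalgebra, stable under the contractions $\iota_c$, and $A^1=\fc^*$. So $A$ is principal. The inclusion is a quasi-isomorphism because $\fc$ acts trivially on $H^\bullet(L,k)$.
\end{proof}

\section{The groups attached to a finite dg Lie algebra}

We keep $\h$ and $n_0$. Let $V$ be a vector space of dimension $n\ge n_0$, and put
$$\z(V)=\Bigl\{z\in\bigoplus_i\Omega^i(V)\otimes\h_i\Bigm|Dz=0\Bigr\}.$$
This is a nilpotent Lie algebra with a rational action of $\Aff(V)\times R$. Evaluation at the origin is a $\GL(V)$-equivariant map
$$\ev:\z(V)\to\overline\z:=\bigoplus_i\textstyle\bigwedge^iV^*\otimes\h_i.$$

\begin{lemma}\label{columns}
The map $\ev$ is onto, and no irreducible constituent of its kernel is an exterior power $\bigwedge^jV^*$, $j\ge0$.
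\end{lemma}

\begin{proof}
Let $\iota$ be contraction with the Euler vector field. Clearly $1\otimes\h_0\subset\z(V)$. For $\omega\in\bigwedge^jV^*$ and $h\in\h_j$ with $j\ge1$, the element
$$D(\iota\omega\otimes h)=j\omega\otimes h\pm\iota\omega\otimes\partial h$$
has value $j\omega\otimes h$ at the origin. This proves surjectivity.

The kernel lies in the sum of the spaces $S^aV^*\otimes\bigwedge^iV^*\otimes\h_i$ with $a\ge1$. By Pieri's rule, the isotypic component of type $\bigwedge^jV^*$ of this sum is $\iota(\bigwedge^jV^*)\otimes\h_{j-1}$. For $z$ in this space, $Dz=0$ implies $dz=0$, and hence $z=0$.
\end{proof}

Call a subalgebra $\n\subset\z(V)$ \emph{admissible} if it is finite dimensional, stable under $\Aff(V)\times R$, and mapped onto $\overline\z$. Since $\z(V)$ is nilpotent and the action is rational, every finite subset lies in an admissible subalgebra. With $N=\exp\n$, we call
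$$M=N\rtimes(\Aff(V)\times R)\in\cG_R$$
a \emph{model of $\h$ on $V$}.

The variety $Z=N\times V=M/(\GL(V)\times R)$ is a proper $M$-space with base point $(1,0)$. Explicitly,
\begin{equation}\label{action}
(u_0a)\cdot(u,v)=(u_0\,a(u),av),\qquad u_0\in N,\quad a\in\Aff(V)\times R.
\end{equation}
The identity map of $N$ is an element $\nu$ of $\exp(\cO(N)\otimes\n)\subset\exp(\Omega(Z)\otimes\h)^0$. Put
$$\Theta=\nu^{-1}\cdot0=\nu^{-1}d_N\nu.$$
This is a Maurer--Cartan element. It is $M$-invariant, being the left invariant $\n$-valued form on $N$. So it is an $R$-equivariant map $\Theta:C^\bullet(\h)\to\Omega(Z)^K$.

\begin{prop}\label{key}
The map $\Theta$ induces an isomorphism $C^\bullet(\h)/F^{n+1}\cong\Omega(Z)^K$. Consequently
$$\theta_M:=\kappa_Z\circ\Theta:C^\bullet(\h)\to C(M)$$
is an isomorphism in $\cH_R$.
\end{prop}

\begin{proof}
The group $K=N\rtimes\Aff(V)$ is transitive on $Z$, with stabilizer $\GL(V)$. Therefore
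$$\Omega(Z)^K=\bigl(\textstyle\bigwedge\n^*\otimes\bigwedge V^*\bigr)^{\GL(V)}.$$
The value of $\Theta$ at the base point is $\ev\in\n^*\otimes\overline\z$.

By Lemma \ref{columns}, $\n^*=\overline\z^*\oplus Q$, where $Q$ is a sum of Schur modules $S_\lambda V$ with $\lambda_1\ge2$. By the Littlewood--Richardson rule, the product of $Q$ with a polynomial representation contains no exterior power of $V$. So $Q$ contributes nothing to the invariants, and we may replace $\n^*$ by $\overline\z^*$.

The space
$$\Hom_{\GL(V)}\bigl(\textstyle\bigwedge^{i_1}V^*\otimes\dots\otimes\bigwedge^{i_p}V^*,\ \bigwedge^jV^*\bigr)$$
is zero unless $j=i_1+\dots+i_p\le n$, in which case it is the line spanned by the wedge product. Thus the wedge product gives an isomorphism
$$\bigoplus_{i_1+\dots+i_p\le n}\h_{i_1}^*\otimes\dots\otimes\h_{i_p}^*\ \cong\ \bigl((\overline\z^*)^{\otimes p}\otimes\textstyle\bigwedge V^*\bigr)^{\GL(V)}.$$
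It commutes with the symmetric group, which acts on the left with Koszul signs. Take coinvariants twisted by the sign character. On the left we obtain the part of word length $p$ of $C^\bullet(\h)/F^{n+1}$, and on the right $(\bigwedge^p\overline\z^*\otimes\bigwedge V^*)^{\GL(V)}$. Since $\Theta$ is multiplicative, it agrees with this isomorphism up to a sign on each summand. The last assertion follows from Lemma \ref{truncation}.
\end{proof}

Let $V'$ be another vector space, possibly zero. Pullback of forms embeds $\z(V)$ in $\z(V\times V')$. For every sufficiently large model $M'$ on $V\times V'$ we get a \emph{standard inclusion} $i:M\to M'$. The equivariant map $(u,v)\mapsto(u,v,0)$ pulls $\Theta'$ back to $\Theta$, so by \eqref{natural}
\begin{equation}\label{standard}
C(i)\circ\theta_{M'}=\theta_M.
\end{equation}
In particular $i$ is a weak equivalence. Note that $\Aff(V')\subset M'$ centralizes $i(M)$.

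\begin{lemma}\label{inner}
Conjugation by an element of $N(k)\cap\Gamma(\Omega(V))$ is the identity of $M$ in $\overline\cG_R$.
\end{lemma}

\begin{proof}
Write $c_g$ for conjugation by $g\in K(k)$. Let $a\in\GL(V)(k)$, and let $i:M\to M'$ be a standard inclusion into a model on $V\times V$. We have $c_{(1,a)}i=i$, so $c_{(1,a)}$ is the identity in $\overline\cG_R$. The same then holds for its conjugate $c_{(a,1)}$. Since $c_{(a,1)}i=ic_a$, it holds for $c_a$.

The elements $g$ for which $c_g$ is the identity in $\overline\cG_R$ form a normal subgroup of $K(k)$. We have shown that it contains the scalar $s=2$. Grade $\n$ by giving $S^aV^*\otimes\bigwedge^iV^*\otimes\h_i$ weight $a+i$. If $x$ has weight $w$, then
$$se^xs^{-1}e^{-x}=\exp\bigl((2^{-w}-1)x\bigr).$$
Hence our subgroup contains the exponentials of all homogeneous elements of positive weight. They generate $N(k)\cap\Gamma(\Omega(V))$.
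\end{proof}

\section{Main theorem}

We first construct homomorphisms into the models. Let $G\in\cG_R$, and let $V$ be an affine $G$-space of dimension at least $n_0$. Together with $G\to R$, the action gives $\rho:G\to\Aff(V)\times R$. Let $\alpha\in\Omega(V)\otimes\h$ be a $G$-invariant Maurer--Cartan element.

Apply Lemma \ref{gauge} with trivial $R$ to $\Omega(V)$, which is quasi-isomorphic to $k$. It gives $\gamma\in\Gamma(\Omega(V))$ with $\gamma\cdot0=\alpha$. As $\alpha$ is invariant, $\gamma^{-1}g(\gamma)$ fixes $0$ for all $g\in G$, so it lies in $\exp\z(V)$. Moreover $\log\gamma$ lies in a finite dimensional $G$-stable subalgebra. Therefore
\begin{equation}\label{phi}
\phi(g)=\gamma^{-1}\rho(g)\gamma=\bigl(\gamma^{-1}g(\gamma)\bigr)\rho(g)
\end{equation}
is a morphism $\phi:G\to M$ in $\cG_R$, for every sufficiently large model $M$ on $V$.

\begin{lemma}\label{realize}
We have $C(\phi)\circ\theta_M=\kappa_V\circ\alpha$.
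\end{lemma}

\begin{proof}
Regard $Z=N\times V$ as a $G$-space through $\phi$. The projection $Z\to V$ is pointed and equivariant. The element $\gamma\nu\in\Gamma(\Omega(Z))$ is the function $u\mapsto\gamma u$ on $N$. It is $G$-invariant by \eqref{action}, because
$$\gamma\,\bigl(\gamma^{-1}g(\gamma)\bigr)\,g(u)=g(\gamma u).$$
Also $(\gamma\nu)\cdot\Theta=\gamma\cdot0=\alpha$. By Lemma \ref{gauge}, $\Theta$ and $\alpha$ define the same morphism to $\Omega(Z)^K$, where now $K=\ker(G\to R)$. Compose with $\kappa_Z$ and use \eqref{natural}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The essential image is given by Corollary \ref{necessity} and Proposition \ref{key}. To prove full faithfulness, fix a finite $\h$ and a model $M_0$ of it on a space $V_0$. Write $\theta_0=\theta_{M_0}$. We shall construct a map
$$\Psi:\Hom_{\cH_R}(C^\bullet(\h),C(G))\to\Hom_{\overline\cG_R}(G,M_0).$$

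\emph{Step 1.} Let $V$ be any affine $G$-space and $\alpha$ an invariant Maurer--Cartan element on it. Let $G$ act trivially on $V_0$, and pull $\alpha$ back to $V_0\times V$. Formula \eqref{phi} gives $\phi:G\to M$ for a large model $M$ on $V_0\times V$. With $i:M_0\to M$ the standard inclusion, put
$$\psi(V,\alpha)=i^{-1}\phi\in\Hom_{\overline\cG_R}(G,M_0).$$
This does not depend on $M$, since any two models on $V_0\times V$ lie in a third. Another choice of $\gamma$ has the form $\gamma u$, where $u\in\exp\z(V_0\times V)$ lies in $\Gamma(\Omega(V_0\times V))$. This conjugates $\phi$ by $u^{-1}$. By Lemma \ref{inner}, $\psi(V,\alpha)$ does not depend on $\gamma$ either.

\emph{Step 2.} The following operations do not change $\psi(V,\alpha)$.

(a) Replacing $(V,\alpha)$ by a linearly isomorphic pair. This is transport of structure, and it is the identity on $M_0$.

(b) Replacing $\alpha$ by $\delta\cdot\alpha$, where $\delta\in\Gamma(\Omega(V))$ is $G$-invariant. Indeed, $\delta\gamma$ and $\gamma$ give the same homomorphism \eqref{phi}.

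(c) Pulling $\alpha$ back to $V\times V'$, where $V'$ is an affine $G$-space. To see this, let $\rho':G\to\Aff(V')$ be the action. For a large model $M'$ on $V_0\times V\times V'$, the new homomorphism can be taken to be the composite
$$G\xrightarrow{(\phi,\rho')}M\times\Aff(V')\to M'.$$
We have $H^\bullet(\Aff(V'),k)=(\bigwedge V'^*)^{\GL(V')}=k$, so the projection $M\times\Aff(V')\to M$ is a weak equivalence. Hence $(\phi,\rho')=(\phi,1)$ in $\overline\cG_R$. The composite is thus $\phi$ followed by a standard inclusion, which proves (c).

\emph{Step 3.} Let $f:C^\bullet(\h)\to C(G)$ be a morphism in $\cH_R$. Say that $(V,\alpha)$ \emph{represents} $f$ if $\kappa_V\circ\alpha=f$. Let $V''$ be as in Lemma \ref{spaces}(b). By Lemma \ref{gauge}, $f$ has a representative on $V''$.

Suppose that $(V,\alpha)$ and $(V',\alpha')$ both represent $f$. The space $V\times V'\times V''$ is proper, and its algebra of $K$-invariant forms is fibrant. By \eqref{natural} and Lemma \ref{gauge}, the pullbacks of $\alpha$ and $\alpha'$ to it differ by an invariant element of $\Gamma$. Step 2 now shows that $\Psi(f)=\psi(V,\alpha)$ is well defined.

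\emph{Step 4.} Lemma \ref{realize} and \eqref{standard} give
\begin{equation}\label{section}
C(\Psi(f))\circ\theta_0=f.
\end{equation}
If $f$ is an isomorphism, then $\phi$ is a weak equivalence, so $\Psi(f)$ is an isomorphism. Restriction of a representative along a homomorphism $v:G'\to G$ shows that
\begin{equation}\label{Psi natural}
\Psi(C(v)\circ f)=\Psi(f)\circ v.
\end{equation}
This identity passes to inverses and composites, so it holds for all morphisms $v$ of $\overline\cG_R$.

Consider the map $v\mapsto C(v)\circ\theta_0$ from $\Hom_{\overline\cG_R}(G,M_0)$ to $\Hom_{\cH_R}(C^\bullet(\h),C(G))$. It is surjective by \eqref{section}. By \eqref{Psi natural} we have $\Psi(C(v)\circ\theta_0)=\Psi(\theta_0)\circ v$, and $\Psi(\theta_0)$ is invertible. So the map is injective.

Thus $C$ is bijective on morphisms into any model. Finally, any $G'\in\cG_R$ admits an isomorphism $f:C^\bullet(\h)\to C(G')$ for some finite $\h$, and then $\Psi(f)$ is an isomorphism of $G'$ with a model.
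\end{proof}

\begin{proof}[Proof of Corollary \ref{roof}]
Choose an isomorphism $f':C^\bullet(\h)\to C(G')$, and let $f$ be its composite with the given morphism. Represent $f$ on $V$ and $f'$ on $V'$. Apply Lemma \ref{realize} to both groups on $V_0\times V\times V'$, letting each act trivially on the other factors, and use a common model $M$.
\end{proof}

From now on $R=1$ unless stated otherwise. If $\q$ is an ordinary Lie algebra with a $\mathbb Z$-grading by weights, $C^\bullet(\q)_w$ denotes the cochains of weight $w$.

\begin{lemma}\label{graded}
For every finite $\h$ there is a finite dimensional $\mathbb Z$-graded nilpotent Lie algebra $\q$ such that $C^\bullet(\h)$ is quasi-isomorphic to $C^\bullet(\q)_0$.
\end{lemma}

\begin{proof}
Let $M=(N\rtimes V)\rtimes\GL(V)$ be a model. Let $M'$ be the subgroup obtained by replacing $\GL(V)$ with the upper triangular group $B$. For every representation $E$ of $\GL(V)$, restriction $H^\bullet(\GL(V),E)\to H^\bullet(B,E)$ is an isomorphism \cite[II.4.7]{Ja}. By the Hochschild--Serre spectral sequence, $M'\to M$ is a weak equivalence.

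Now $C(M')=C^\bullet(\q)^T$, where $T$ is the diagonal torus and $\q$ is the Lie algebra of the unipotent radical of $M'$. Grade $\q$ by a cocharacter of $T$ that is orthogonal to none of the finitely many nonzero weights of $\bigwedge\q^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Clearly (2) implies (1), and (1) implies (3) by Corollary \ref{necessity}. Assume (3) and take $\q$ from Lemma \ref{graded}. Since $H^1(A)\ne0$, there is a nonzero character $\lambda$ of $\q$ of weight zero. Let $t$ be the grading derivation. We reverse the nilshadow construction (cf.\ \cite{CT}) and put
$$L=\{x+\lambda(x)t\mid x\in\q\}\subset\q\rtimes kt.$$
This is a solvable graded Lie algebra. Identifying $L$ with $\q$ as a vector space, its differential on cochains of weight $w$ differs from that of $\q$ by multiplication by $\pm w\lambda$. So $C^\bullet(L)_0=C^\bullet(\q)_0$.

Choose $x$ of weight zero with $\lambda(x)=1$. For $w\ne0$ the element $x+t\in L$ acts on $C^\bullet(L)_w$ as a nonzero scalar plus a nilpotent operator. This action is invertible and homotopic to zero, so $C^\bullet(L)_w$ is acyclic.
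\end{proof}

\subsection{Some examples}

(A) Let $\h$ be free on one generator $w$ of degree one, so that it models $S^2$. We may take $V=k$ and $\n=k\,dx\otimes w$. Then $M=\mathbb G_a^2\rtimes\mathbb G_m$, with weights $1$ and $-1$.

(B) Let $A$ be an $R$-cdga with finite dimensional cohomology, $H^0(A)=k$ and $H^1(A)=0$. Truncating its equivariant minimal model gives a finite dimensional model $B$ with $B^0=k$ and $B^1=0$. This is principal with $\fc=0$. Hence $A$ lies in the image in Theorem \ref{thm A}. For finite $R$ and $k=\mathbb Q$, this includes all finite complexes with fundamental group $R$.

(C) Suppose that a finite dimensional nilpotent Lie algebra $\fc\ne0$ acts on such a $B$ by nilpotent derivations commuting with $d$. Then $C^\bullet(\fc,B)$ is principal, so it is quasi-isomorphic to $C^\bullet(L)$ for a solvable $L$. Comparison of $1$-minimal models gives $L_{\rm nil}\cong\fc$. The criterion of \cite{LL} holds for $L$ exactly when $H^{>0}(B)=0$.

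(D) In contrast with the flat bundles of (C), a general fibration over a nilmanifold need not occur. Here is an $S^2$-fibration over a torus that does not. Let $\Lambda$ be the exterior algebra on seven generators of degree one. Since $\dim\Lambda^2=21<35=\dim\Lambda^4$, some $p\in\Lambda^4$ is not the square of an element of $\Lambda^2$.

\begin{prop}\label{non-example}
The algebra $\Lambda[x]/(x^2-p)$, with $\deg x=2$, is not the cohomology of a finite dimensional Lie algebra or of a linear algebraic group.
\end{prop}

\begin{proof}
Otherwise it is the cohomology of a finite $\h$. Let $\fu=\h_0/\partial\h_1$, so that $H^1(\fu)=H^1(\h)$. The product map $\bigwedge^2H^1(\fu)\to H^2(\fu)$ is injective, since this is true for $\h$. Hence the nilpotent Lie algebra $\fu$ is abelian, and $C^\bullet(\fu)=\Lambda$. Choosing representatives gives a quasi-isomorphism over $\Lambda$,
$$\Lambda[x,y]\to C^\bullet(\h),\qquad\deg y=3,\quad dy=x^2-p.$$
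Both sides are relative Sullivan algebras over $\Lambda$, so the map remains a quasi-isomorphism modulo $\Lambda^{>0}$. Thus the finite dg Lie algebra $\h'=\partial\h_1\oplus\h_{>0}$ has the cohomology of $S^2$.

By Lemma \ref{truncation}, $C^\bullet(\h')$ has a finite dimensional model that is a free module over $\bigwedge(\partial\h_1)^*$. Its Euler characteristic is $2$, which forces $\partial\h_1=0$. Then $\h_0=\fu$, and restriction to $\h_0$ is a retraction $C^\bullet(\h)\to\Lambda$. It sends $x$ to a square root of $p$, a contradiction.
\end{proof}

\section{An application}

Halperin's toral rank conjecture \cite{Ha} predicts that a simply connected finite complex with an almost free action of an $r$-torus has total rational Betti number at least $2^r$. Its much studied analogue for a nilpotent Lie algebra $L$ with centre $Z(L)$ is
\begin{equation}\label{trc}
\dim H^\bullet(L,k)\ge2^{\dim Z(L)}.
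\end{equation}
We prove neither statement. We show that \eqref{trc} for solvable $L$ is equivalent to the whole conjecture.

Let $A$ be a finite dimensional cdga with $A^0=k$, and let $x_1,\dots,x_r\in A^2$ be cocycles. Write $b(A,x)$ for the total dimension of the cohomology of $A\otimes\bigwedge(y_1,\dots,y_r)$, where $dy_i=x_i$. It depends only on the classes of the $x_i$ and is preserved by quasi-isomorphisms. For $k=\mathbb Q$, condition (3) below is the usual algebraic form of Halperin's conjecture, with $A$ a model of the Borel construction \cite[Chapter 7]{FOT}.

\begin{thm}
The following statements are equivalent:
\begin{enumerate}
\item \eqref{trc} holds for all finite dimensional Lie algebras;
\item \eqref{trc} holds for all finite dimensional solvable Lie algebras;
\item $b(A,x)\ge2^r$ for all $(A,x)$ as above with $H^1(A)=0$;
\item $b(A,x)\ge2^r$ for all $(A,x)$ as above.
\end{enumerate}
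\end{thm}

\begin{proof}
Taking $A=C^\bullet(L/Z(L))$ shows that (4) implies (1), and (1) contains (2).

Assume (2), and let $H^1(A)=0$. By example (B) and Lemma \ref{graded} we may suppose that $A=C^\bullet(\q)_0$. The cocycles $x_i$ define a central extension $\tilde\q$ of $\q$ by a space $k^r$ of weight zero. Let $t$ be the grading derivation and $L=\tilde\q\rtimes kt$. Then $k^r\subset Z(L)$, and $C^\bullet(L)$ is quasi-isomorphic to $C^\bullet(\tilde\q)_0\otimes\bigwedge(t^*)$. Hence $2b(A,x)\ge2^r$. Applied to $A^{\otimes m}$ with its $mr$ cocycles, this gives $2b(A,x)^m\ge2^{mr}$ for all $m$. This proves (3).

Assume (3), and let $(A,x)$ be arbitrary, with $b=b(A,x)$. Regard $A^1$ as a dg $A$-module in degree one through the augmentation. The projection $A\to A^1$ is a derivation and a chain map. Applying it in each factor gives a derivation
$$\delta:A^{\otimes m}\to Q:=\bigoplus_{j=1}^mA^{\otimes(j-1)}\otimes A^1\otimes A^{\otimes(m-j)}.$$
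Let $A_m=A^{\otimes m}\oplus Q[-1]$ be the square-zero extension with $d(a,q)=(da,\delta a-dq)$. Since $\delta$ is injective in degree one, $H^1(A_m)=0$. The $mr$ cocycles of $A^{\otimes m}$ are killed by $\delta$, so they remain cocycles in $A_m$. Now (3) and the long exact sequence give
$$2^{mr}\le b^m+m\,2^r(\dim A^1)\,b^{m-1}.$$
Taking $m$-th roots and letting $m\to\infty$, we get $b\ge2^r$.
\end{proof}

\end{document}
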